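# A short proof of the families index formula on pseudomanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin and Gell-Redman computed the Chern character of the index of a family of wedge Dirac operators on stratified spaces of any depth, assuming only that the link operators are invertible. We prove their formula, as an identity of differential forms, without a pseudodifferential calculus and without constructing the heat kernel.

## 0. Introduction

**Known results.** Index formulas for isolated cones are due to Cheeger [C] and Chou [Ch], and for families to Bismut and Cheeger [BC2]. Spaces with one singular stratum are treated in [Br, AG0]. The general theorem is due to Albin and Gell-Redman [AG], and theirs is the only proof I know. It builds an edge calculus and a heat calculus in arbitrary depth, proves composition theorems on blown-up triple spaces, constructs the resolvent and heat kernel, and rescales at every front face. Hartmann, Lesch and Vertman [HLV1, HLV2] obtain domains and resolvent asymptotics by functional analysis, but they assume a spectral gap of a definite size on the links and prove no index formula.

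**What is new.** The proof is new. It has three steps.

1. Conjugation by a square root of the distance splits the model operator into two anticommuting terms. This gives one weighted inequality, which settles self-adjointness in every depth (§2).
2. A $2\times2$ system turns Getzler's cancellation into the inversion of a formal power series, although the domains vary (§4). This one lemma handles the interior, the strata and the base.
3. Zooming in at a stratum gives a smooth family of problems of smaller depth. Taylor's theorem then yields the short-time limit, corners included (§5).

We use definitions from [AG] but none of its results. Besides interior elliptic regularity, we use the Lichnerowicz and Mehler formulas and two local formulas for Riemannian submersions, stated where needed.

The inequality is modelled on the distinguished extension of the Dirac–Coulomb operator [N]. The Clifford filtration is Getzler's [G], and the use of adiabatic limits follows [BC1]. The scaling argument descends from [C, BS, HLV2].

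**Perturbations.** The theorem of [AG] allows a perturbation $Q$. For $Q=0$ we prove it as stated. For $Q\ne0$ two points need care.

* The Witt condition and the $\mathcal J$-forms of [AG] are defined from the model $c(dx)\partial_x+x^{-1}(D_Z+Q_Z)+D_{\mathbb R^h}$. To have this model, the singular part of $Q$ must act along the links. We take it to do so, in collars compatible with the geometry (§1).
* With $Q$ present at all times, the identity of forms printed in the arXiv version of [AG] fails, even for closed fibres (§7.3). We therefore switch $Q$ off at small times, as Melrose and Piazza do [MP].

Everything specific to singular perturbations that needs more than a line is in §7.

## 1. Setting and statement

### Geometry

Let $\psi:M\to B$ be a bundle of $n$-dimensional manifolds with corners with iterated fibration structures [AG, §1.1]. Each boundary hypersurface $\partial_NM$ transverse to $\psi$ fibres over a *stratum* $N\to B$, with compact fibre $Z$, the *link*. The strata are partially ordered, and those whose hypersurfaces contain a given point form a chain. The strata of $Z$ correspond to the $N'>N$, so links have smaller depth. Put $h=\dim N/B$.

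We encode the vertical wedge metric and a horizontal distribution, compatible with the boundary fibrations, in one tensor $g$: the metric extended by zero on horizontal vectors. As in [AG, §§1.2, 2.1], it is *totally geodesic*:

**(T)** The family $N\to B$ and the link family $\partial_NM\to N$ carry such tensors $g_N$ and $g_Z$, and the link family satisfies (T). Each link over an interior point of a fibre of $N\to B$ has an *adapted chart* $U_y\times[0,\epsilon)_x\times Z$ over $B$, with $U\subset N$, in which
$$g=g_N+(dx+x\omega)^2+x^2g_Z+O(x^2).$$
Here $\omega$ is a 1-form on $U$, and $O(x^2)$ means $x^2$ times a smooth wedge tensor.

In [AG], $\omega=0$. Allowing $\omega$ makes (T) stable under multiplication of $g$ by a positive function on $B$. It also makes (T) hold for the *cone family*
$$[0,\infty)\times\partial_NM\to N,\qquad g=dx^2+x^2g_Z .$$
Both facts follow from $s\,dx'=d(sx')-(sx')\,ds/s$. Condition (T) also passes to pull-backs, and to the total space once $B$ has a metric. On a single space the substitution $y\mapsto y+\frac12x^2\omega^\sharp$ removes $\omega$, so there we take $\omega=0$.

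Let $E$ be a wedge Clifford module with grading $\gamma$ and Dirac operator $D$. Its connection is smooth up to the boundary. An ungraded module is replaced by $E\otimes\mathbb C^2$, which has one extra Clifford generator. Locally a Clifford connection is the spin connection plus a twisting connection. We keep the twisting connection whenever we pass to a link, a cone or a total space.

By (T) and Koszul's formula, $\nabla^{M/B}$ restricts on $\partial_NM$ to the sum of $\nabla^{N/B}$ and the connection of the cone. So both are smooth up to the corners, and $E$ induces modules on the link and cone families. For a local orthonormal coframe $\theta^i$ of $N/B$, the operators $c^i=c(\theta^i)$ are additional parallel generators on these modules.

Operators act on fibrewise half-densities. The Dirac operator of the cone is then $c(dx)\partial_x+x^{-1}D_Z$, and $D_Z$ anticommutes with $c(dx)$, $c^i$ and $\gamma$.

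### Perturbations

Fix compatible collars $\pi_N:[0,1)\times\partial_NM\to[0,1)\times N$ and boundary defining functions $\rho_N$. Let $\ell_N$ be a smooth positive multiple of $\prod_{N'\le N}\rho_{N'}$, constant on the fibres of $\pi_N$, with $|d\ell_N|=1$ on $\partial_NM$. A perturbation is an operator
$$Q=K+\sum_N\ell_N^{-1}Q_N. \tag{1.1}$$
Here $K$ and $Q_N$ are families of bounded, odd, self-adjoint operators on the $L^2$ spaces of the fibres of $\psi$ and $\pi_N$ respectively. They are norm-smooth in local trivializations, and $Q_N$ is supported in its collar. Smoothing operators qualify.

If all $Q_N$ vanish, the collars play no role. Otherwise the charts, trivializations and horizontal distributions of $M$ and its link families are assumed compatible with the $\pi_N$.

The link family inherits $Q_Z=\sum_{N'\ge N}(\ell_N/\ell_{N'})Q_{N'}$. Put $A=D+Q$ and $A_Z=D_Z+Q_Z$. The *vertical APS domain* is the graph closure of
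$$\mathcal D=\{u\in\rho^{1/2}H^1_e:\ Au\in L^2\},\qquad \rho=\prod\rho_N,$$
where $H^1_e$ is the edge Sobolev space. We assume throughout:

* **Compatibility.** $Q_Z$ anticommutes with $c(dx)$ and the $c^i$.
* **Witt condition.** Every $A_Z$ is invertible on its vertical APS domain.

We call $(g,E,Q)$ a *datum*. We take the decomposition (1.1) in the normal form of §7.1, which is always possible.

### The forms

Fix a smooth function $\beta$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1]$. Let $D+\mathbb A_{[1]}+\mathbb A_{[2]}$ be the Bismut superconnection. With $\tau=\sqrt t$, put
$$Q^\tau=\beta(1/\tau)K+\sum\beta(\ell_N/\tau)\ell_N^{-1}Q_N,\qquad \mathbb A_\tau=\tau(D+Q^\tau)+\mathbb A_{[1]}+\tau^{-1}\mathbb A_{[2]} .$$
The cone family, with perturbation $x^{-1}Q_Z$, likewise has a superconnection $\mathbb A_{N,\tau}$.

We write forms on the left and apply $\operatorname{Str}(f\,\cdot)$ to their coefficients. Define
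$$j_N(f,\tau)=(4\pi)^{-h/2}\operatorname{Str}\big(f\,c^1\cdots c^h\,e^{-\mathbb A_{N,\tau}^2}\big),\qquad \mathcal J_Q(\partial_NM/N)=-\lim_{\tau\to0}j_N(\beta(x),\tau).$$
These are forms on $N$, twisted by the orientation line of $N/B$.

Let $k_\tau(x)\,dx$ be the density of this supertrace, integrated over the link. Dilation gives
$$j_N(\beta,\tau)=\int_0^\infty\beta(\tau/\sigma)\,k_\sigma(1)\,\frac{d\sigma}{\sigma}.$$
So $\mathcal J_Q$ is the Bismut–Cheeger integral $-\int_0^\infty k_{\sqrt t}(1)\,dt/2t$ of [AG, §6], taken with a smooth cutoff at $t=0$.

Constants are normalized as in [BGV]:
$$\operatorname{Ch}=\operatorname{Str}e^{-\nabla^2},\qquad \hat A=\det{}^{1/2}\frac{R/2}{\sinh (R/2)},\qquad \operatorname{Ch}'(E)=(4\pi)^{-n/2}\operatorname{str}\big(c^1\cdots c^ne^{-R^{E/S}}\big),$$
where $R^{E/S}$ is the twisting curvature.

**Theorem.** *Let $B$ be closed and the fibres compact.*

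*(a) The space $\mathcal D$ is graph-closed. On it $A$ is self-adjoint with compact resolvent, and $e^{-tA^2}$ is trace class.*

*(b) The forms $\mathcal J_Q$ exist and are smooth up to the boundary.*

*(c) Let $n$ be even. Stabilize $\ker A$ to a bundle, and let $\nabla^{\rm Ind}$ be the compression of $\mathbb A_{[1]}$ to it. Then $\eta_Q=-\int_0^\infty\operatorname{Str}(\partial_\tau\mathbb A_\tau\,e^{-\mathbb A_\tau^2})\,d\tau$ converges, and*
$$\operatorname{Ch}(\operatorname{Ind}A,\nabla^{\rm Ind})=\int_{M/B}\hat A(M/B)\operatorname{Ch}'(E)-\sum_N\int_{N/B}\hat A(N/B)\,\mathcal J_Q(\partial_NM/N)+d\eta_Q .$$

*(d) The same formula holds for odd $n$. The extra generator is then counted among the $c^i$, and $\operatorname{Ch}$ and $\eta_Q$ are obtained by suspension and integration.*

## 2. A weighted inequality

Let $X=\mathbb R^h\times F$ carry a product datum, where $h\geq 0$ and $F$ is compact or an infinite cone $C(Z)$. On a cone put $\rho_0=x\rho_Z$ and $\rho=\min(1,\rho_0)$. Define $W\subset L^2\subset V$ by
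$$\|u\|_W^2=\|\rho^{-1/2}u\|^2+\|\rho^{1/2}\nabla u\|^2,\qquad \|u\|_V=\|\rho^{1/2}u\| .$$
Edge vector fields are $\rho$ times wedge vector fields, so $W=\rho^{1/2}H^1_e$ when $X$ is compact.

We measure distances with the links collapsed to points, and write $\langle p\rangle$ for one plus the distance to a base point. Then $\rho$ is Lipschitz, $\rho\le C\ell_N$, and the fibres of $\pi_N$ have diameter $O(\ell_N)$. Hence
$$\|Qu\|_V\le C\|\rho^{-1/2}u\|,\qquad \|[A,w]\|\le C\operatorname{Lip}(w). \tag{2.1}$$

The curvature is $O(\rho^{-2})$ and $\gamma$ anticommutes with $D$. The Lichnerowicz formula, applied to $\rho^{1/2}u$, therefore gives
$$\|u\|_W\le C\big(\|(A+\mu\gamma)u\|_V+\|\rho^{-1/2}u\|\big) \tag{2.2}$$
for $u\in C_c^\infty(X^\circ)$, uniformly in $\mu\in\mathbb R$.

There are cutoffs $\chi_k\to1$ in $C_c^\infty(X^\circ)$ with $\rho|d\chi_k|\le C$. So $C_c^\infty(X^\circ)$ is dense in $W$, and $A$ is symmetric on $W$. Interior regularity and (2.2) for $D$, applied to $\chi_ku$, show that
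$$\rho^{-1/2}u\in L^2\ \text{ and }\ Au\in V\quad\Longrightarrow\quad u\in W. \tag{2.3}$$

*The map $\langle p\rangle^{-1}:W\to L^2$ lies in a Schatten class.* Indeed, off the set $\{\rho\ge\epsilon,\ \langle p\rangle\le1/\epsilon\}$ it has norm $O(\epsilon^{1/2})$. On that set, our norms are comparable up to fixed powers of $\epsilon$ with ordinary Sobolev norms on a fixed compact manifold with corners. So the $k$-th singular value is $O(\epsilon^{1/2}+\epsilon^{-C}k^{-1/\dim X})$ for every $\epsilon$.

**Proposition 1.** *Uniformly in $\mu\in\mathbb R$,*
$$\|u\|_W\le C\big(\|(A+\mu\gamma)u\|_V+\|u\|\big),\qquad u\in W. \tag{2.4}$$

*Proof.* We use induction on the depth. In depth zero this is (2.2).

*Links.* Suppose (2.4) holds on a link $Z$. We claim that
$$\|v\|_W\le C\|(A_Z+\nu\gamma)v\|_V\qquad\text{for all }\nu\in\mathbb R. \tag{2.5}$$
Since $\gamma A_Z$ is skew,
$$|\nu|\,\|v\|^2=|\operatorname{Re}\langle(A_Z+\nu\gamma)v,\gamma v\rangle|\le\|(A_Z+\nu\gamma)v\|_V\|v\|_W .$$
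With (2.4), this proves (2.5) for $|\nu|\ge1$. If (2.5) failed for $|\nu|\le1$, then (2.4) and compactness of $W\to L^2$ would give $0\neq v\in W$ with $(A_Z+\nu\gamma)v=0$. The last display forces $\nu=0$, which contradicts the Witt condition.

*Cones.* On $\mathbb R^h\times C(Z)$ put $u=x^{1/2}v$. Then
$$x^{1/2}(A+\mu\gamma)u=(L+A_Z)v,\qquad L=x^{1/2}\Big(c(dx)\partial_x+\sum c^i\partial_{y_i}+\mu\gamma\Big)x^{1/2}.$$
Take the Fourier transform in $y$. A rotation in the plane of $ic(\xi)$ and $\gamma$ commutes with $c(dx)$ and $A_Z$, and turns $ic(\xi)+\mu\gamma$ into $m\gamma$ with $m\ge0$. The operators $c(dx)$ and $\gamma$ generate $M_2(\mathbb C)$, and in this matrix notation
$$\gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad L+A_Z=\begin{pmatrix}A'&T^*\\T&-A'\end{pmatrix},\qquad T=x^{1/2}(\partial_x+m)x^{1/2},$$
where $A'$ acts on $Z$ only.

The closure of $T$ and its adjoint are injective, because $x^{-1/2}e^{\mp mx}\notin L^2$. By the polar decomposition and the spectral theorem, unitaries acting on $x$ alone therefore turn $L+A_Z$ into a direct integral of operators $A_Z+\nu\gamma$. So (2.5) gives
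$$\|\rho_0^{-1/2}u\|\le C\|\rho_0^{1/2}(A+\mu\gamma)u\| .$$
Apply this to $\beta(\rho_0)u$. On $\{\rho_0>1\}$ only $Q$ contributes to the right side, and $\rho_0^{1/2}\ell_N^{-1}$ is bounded there. With (2.1) and (2.2) we obtain (2.4).

*Compact $F$.* In an adapted chart, $A$ differs from the operator of $\mathbb R^{h'}\times C(Z)$ by a bounded operator plus an error. On sections supported close to the link, the error is arbitrarily small as a map $W\to V$. So (2.4) holds there. In the interior it is (2.2). Patch with a partition of unity, periodic in $\mathbb R^h$; the commutators are bounded by (2.1). ∎

*Proof of Theorem (a).* For $\operatorname{Im}\lambda\ne0$ we have
$$|\operatorname{Im}\lambda|\,\|u\|^2\le\|(A-\lambda)u\|_V\|u\|_W. \tag{2.6}$$
With (2.4), this shows that $A-\lambda:W\to V$ is bounded below. An element $v\in\rho^{1/2}L^2$ annihilating its range satisfies $(A-\bar\lambda)v=0$. By (2.3) it lies in $W$, so it vanishes. Thus $A-\lambda:W\to V$ is invertible.

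It follows that the symmetric operator $(A,\mathcal D)$ is self-adjoint, and in particular closed. Its resolvent factors through $W\to L^2$, so it lies in a Schatten class. ∎

## 3. Heat operators

Let $\zeta$ be a parameter and $0<\tau\le1$. All estimates are locally uniform in $\zeta$. Consider formally self-adjoint operators $A_{\zeta,\tau}$ on $\mathbb R^h\times F$, each the sum of a first-order wedge differential operator and terms $\beta(\ell_N/\tau)\ell_N^{-1}Q_N$. Their *coefficients* are those of $\nabla$ and $\rho^{-1}$, together with $Q_N$ and $\log\ell_N$. Call the family *tame* if:

* up to a bounded endomorphism, the coefficients are uniformly so close to those of a product datum that (2.1)–(2.4) persist when the factors $\beta$ are omitted;
* the $\zeta$-derivatives of the coefficients grow at most polynomially in $\langle p\rangle$.

Near a link or an interior point, and for small $\tau$, any smooth family of data agrees locally with a tame family. Indeed, let $D_0$ be the model operator there and $\chi(y,x)$ a bump function of small radius. Replace $D$ by $D_0+\chi(D-D_0)\chi$, and treat $Q_N$ and $\log\ell_N$ in the same way.

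**Lemma 2.** *Let $A$ be tame and $f_\zeta$ a smooth, compactly supported family of endomorphisms. Then $fe^{-\tau^2A^2}$ is smooth in $\zeta$ in trace norm, and each derivative is bounded by a power of $1/\tau$.*

*If two tame families agree near a compact set $S$, their supertraces against $f$ supported in $S$ differ by $O(\tau^\infty)\sup|f|$. The $\zeta$-derivatives of the difference are also $O(\tau^\infty)$.*

*Proof.* The factors $\beta$ change $A$ by an operator of norm $O(1/\tau)$. So (2.4) holds with constant $O(1/\tau)$.

We use Combes–Thomas weights. Let $w$ be real, with $\tau\operatorname{Lip}(w)$ small. Since $Q^\tau$ lives on fibres of diameter $O(\tau)$, we have $\tau\|e^wAe^{-w}-A\|\le\frac12$. The argument with (2.6) then bounds
$$e^w(\tau A-\lambda)^{-1}e^{-w}:V\to W,\qquad|\operatorname{Im}\lambda|\ge1,$$
by a power of $|\lambda|/\tau$. (Truncate $w$ first if it is unbounded.)

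In particular the resolvent preserves all weights $\langle p\rangle^m$. By the resolvent identity it is smooth in $\zeta$, each derivative losing a finite weight.

For the parabola $\Gamma=\{\lambda^2:\operatorname{Im}\lambda=1\}$, suitably oriented, and $L=\tau^2A^2$,
$$e^{-L}=\frac{(k-1)!}{2\pi i}\int_\Gamma e^{-z}(L-z)^{-k}\,dz. \tag{3.1}$$
Between consecutive resolvents insert the inclusion $W\to V$, which is Schatten at the cost of one weight. The factor $f$ absorbs all lost weights. For large $k$ this proves the first claim. It also bounds $f(L+1)^{-k}$, and hence $fe^{-L}$, polynomially in the Schatten quasi-norm $\|\cdot\|_{1/2}$.

For the second claim, let $R,R'$ be the resolvents of $\tau A,\tau A'$. Take $\chi=1$ near $S$, supported where the families agree. Then
$$R\chi-\chi R'=\tau R[\chi,A']R'.$$
For small $\tau$ the commutator has range at positive distance from $S$. The weight $w=-c\operatorname{dist}(\cdot,S)/\tau$ shows that $T=1_S(e^{-L}-e^{-L'})1_S$ has norm $O(e^{-c'/\tau})$. Now use $\|T\|_1^2\le\|T\|\,\|T\|_{1/2}$. For the derivatives, interpolate between this bound and the polynomial bounds on higher derivatives. ∎

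### Superconnections

Consider a family with compact fibres, or a cone family. Let $W_\infty=\bigcap_m\langle p\rangle^{-m}W$ and $V_\infty=\bigcap_m\langle p\rangle^{-m}V$. In a local trivialization $\mathbb A_\tau=d+P$, where $P:W_\infty\to V_\infty$ is a smooth operator-valued form.

A finite Neumann series around $(P_{[0]}-\lambda)^{-1}$ inverts
$$\mathbb A_\tau-\lambda:\Omega(B;W_\infty)\to\Omega(B;V_\infty).$$
Applied to smooth sections supported in the interior, this series does not depend on the trivialization. For $z=\lambda^2$ put $(\mathbb A_\tau^2-z)^{-1}=(\mathbb A_\tau-\lambda)^{-1}(\mathbb A_\tau+\lambda)^{-1}$.

We now describe the device that replaces all discussion of domains. Let $\delta$ be an odd operator preserving both the source and the target of $P$. Then $((\delta+P)^2-z)u=\varphi$, with $u$ and $(\delta+P)u$ in the source, is equivalent to
$$\begin{pmatrix}P&-1\\ \delta^2+[\delta,P]-z&P\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}0\\ \varphi\end{pmatrix}, \tag{3.2}$$
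with $u,v$ in the source. Brackets are supercommutators.

For $\delta=d$ this system contains no derivatives along $B$. It is invertible at each point, because its part of degree zero is conjugate to $(P_{[0]}-\lambda)\oplus(P_{[0]}+\lambda)$. So $(\mathbb A_\tau^2-z)^{-1}$ is an operator-valued form. In the trivialization by radial parallel transport from $b$ we have $P_{[1]}(b)=0$, so this form is the usual perturbation series around $(P_{[0]}^2-z)^{-1}$.

Formula (3.1) now defines $e^{-\mathbb A_\tau^2}$. The proof of Lemma 2 shows that $fe^{-\mathbb A_\tau^2}$ is smooth on $B$ in trace norm.

## 4. The adiabatic lemma

Let $0\in U\subset\mathbb R^h$ have a metric $g_U$ and an oriented orthonormal coframe $\theta^i$. Consider a family over $U$ whose fibre $F$ is compact or a cone. Suppose its module has $h$ additional parallel generators $c^i$ that supercommute with $\mathbb A_\sigma=d+P_\sigma$.

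Let $\nabla_i$ be the spin connection of $U$, and put
$$D_U=\sum c^i\nabla_i,\qquad c_r(\theta^{i_1}\cdots\theta^{i_k}T)=r^kc^{i_1}\cdots c^{i_k}T\quad(i_1<\dots<i_k).$$
We use Bismut's local formula [BC1, §4; BGV, Ch. 10]. If $d+P$ is the Bismut superconnection, then the Dirac operator of the total space with metric $r^{-2}g_U+g$ is
$$rD_U+c_r(P). \tag{4.1}$$

Let $\mathfrak A$ be the span of the products of a monomial in the $rc^i$ and $r\nabla_i$ with a formal power series $T(r,y)$. The coefficients of $T$ are continuous maps $W_\infty(F)\to V_\infty(F)$ that supercommute with the $c^i$.

**Lemma 3.** *Fix $\sigma\in(0,1]$. Let $A_r$, $r\ge0$, be a tame family on $\mathbb R^h\times F$, taken at $\tau=\sigma$. Suppose that the Taylor series of $\sigma A_r$ at $r=0$ arises, by the substitution $y\to ry$, from an element of*
$$r\sigma D_U+c_{r\sigma}(P_\sigma)+r\mathfrak A .$$
*Let $f_r$ be a smooth, compactly supported family of endomorphisms supercommuting with the $c^i$. Then*
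$$\operatorname{Str}(f_re^{-\sigma^2A_r^2})=O(r^h).$$
*If $f_0=\phi(y)f$, with $\int\phi\,dy=1$ and $f$ independent of $y$, then the coefficient of $r^h$ equals the coefficient of $dy^1\cdots dy^h$ at $y=0$ in*
$$(4\pi)^{-h/2}\hat A(U)\operatorname{Str}\big(f\,c^1\cdots c^he^{-\mathbb A_\sigma^2}\big).$$

*Proof.* Replacing $(r,y)$ by $(r\sigma,y/\sigma)$ lets us suppress $\sigma$. Gauge transformations do not change the supertrace. After a linear change of coordinates, we may thus assume that $\theta^i=dy^i$ at $0$ and that the coframe is parallel along rays.

*Step 1: commutators.* Put $\delta=rD_U$. Then
$$\delta^2\in-\sum(r\nabla_i)^2+r\mathfrak A,\qquad[\delta,\mathfrak A]\subset\mathfrak A,\qquad[\delta,c_r(P)]\in c_r(dP)+r\mathfrak A. \tag{4.2}$$
The first relation is the Lichnerowicz formula on $U$. The others are checked on generators. We have
$$[D_U,T]=c(dT),\qquad [D_U,c^j]=c(d\theta^j)+d^*\theta^j-2\nabla_j.$$
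The curvature term in $[D_U,\nabla_j]$ is a Ricci term by the Bianchi identity, so it has Clifford degree one.

*Step 2: symbols.* Let $\mathcal W,\mathcal V$ be the Schwartz functions on $\mathbb R^h$ with values in $W_\infty(F),V_\infty(F)$. After the substitution, an element of $\mathfrak A$ becomes a series $\sum r^jT_j$, where $T_j:\mathcal W\to\mathcal V$ has degree at most $j$ in the $c^i$. Call such a series *filtered*.

Its *symbol* is the sum over $j$ of the degree-$j$ part of $T_j$, with $c^i$ replaced by $\theta^i$. The symbol is multiplicative and vanishes on $r\mathfrak A$. The symbols of $T$, $rc^i$ and $r\nabla_i$ are $T(0,0)$, $\theta^i$ and $\partial_i-\frac14\sum R_{ij}y^j$, where $R$ is the curvature of $U$ at $0$. So $\delta^2$ has symbol
$$\mathcal H=-\sum_i\Big(\partial_i-\tfrac14\sum_jR_{ij}y^j\Big)^2 .$$

*Step 3: the resolvent is filtered.* The operators $(A_0\pm\lambda)^{-1}$ commute with translations and preserve weights, so they map $\mathcal V$ to $\mathcal W$. Hence, for $\varphi\in\mathcal V$, the Taylor series of $u=(A_r^2-z)^{-1}\varphi$ and of $A_ru$ lie in $\mathcal W[[r]]$. So $u$ solves (3.2), with $A_r-\delta$ in place of $P$.

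By (4.2), every entry of that matrix is filtered. After a Fourier transform, its constant term is
$$\begin{pmatrix}P_{[0]}&-1\\|\xi|^2-z&P_{[0]}\end{pmatrix}.$$
This is invertible from $\mathcal W^2$ to $\mathcal V^2$, since $z-|\xi|^2$ lies on or outside $\Gamma$. The entries of the inverse have Clifford degree zero.

The Neumann series in $r$ now shows that $(A_r^2-z)^{-1}$ is filtered. Its symbol is $(\mathcal H+\mathbb A^2-z)^{-1}$, defined by the symbol of the system, with $\mathbb A^2$ frozen at $y=0$. All bounds are polynomial in $z$. So by (3.1), $e^{-A_r^2}$ is filtered as well.

*Step 4: the trace.* For $0\le t\le1$ define $R_t=(t\mathcal H+\mathbb A^2-z)^{-1}$ by the same system, and let $S_t$ be its integral (3.1). Since $\mathcal H$ commutes with the system, $\partial_tR_t=-\mathcal H\,\partial_zR_t$. Integration by parts gives $\partial_tS_t=-\mathcal HS_t$. Hence the symbol of $e^{-A_r^2}$ is $S_1=e^{-\mathcal H}e^{-\mathbb A^2}$.

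By Lemma 2, the Taylor expansion of $f_re^{-A_r^2}$ holds in trace norm. A Clifford component that omits some $c^i$ supercommutes with that odd invertible operator, so its supertrace vanishes. The first contribution is therefore at order $r^h$, and comes from the top-degree part of the symbol.

Finally, Mehler's formula [BGV, §4.2] gives $e^{-\mathcal H}(0,0)=(4\pi)^{-h/2}\hat A(U)$. The diagonal value is the same at every $y$, by invariance under magnetic translations. ∎

In a chart of a single space, let $A_{a,r,\sigma}$ be the pull-back of $r(D+Q^{r\sigma})$ by the *zoom*
$$(y,x,z)\mapsto(a+ry,\,rx,\,z).$$
The zooms of a tame extension form a tame family in $(a,r)$, including $r=0$, because the coefficients of $xD$ and the $Q_N$ are simply evaluated at $(a+ry,rx,z)$.

**Lemma 4.** *In an adapted chart at a stratum $Y$, the zooms at a fixed $a$ satisfy the hypothesis of Lemma 3 for the cone family. In the interior they satisfy it with $F$ a point and $\mathbb A$ the twisting connection.*

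*Proof.* The interior case is (4.1). At $Y$, let $D^0$ be the Dirac operator of $g^0=g_Y+dx^2+x^2g_Z$, with the twisting connection pulled back from $x=0$. The substitution $x\to rx$ turns $rD^0$ into (4.1).

The same substitution puts $r\nabla^0_e$ in $\mathfrak A$ for every wedge vector field $e$. Indeed, $\nabla^0$ differs from the direct-sum connection by two tensors. The second fundamental form of the cones is $O(1)$ and multiplies one $c^i$. The curvature of the horizontal distribution is $O(x)$ and multiplies at most two.

Following [BG], identify $g^0$ with $g$ by the $g^0$-symmetric isometry $G=1+O(x^2)$, and identify the modules accordingly. In a $g^0$-orthonormal frame,
$$D-D^0=\sum_kc(e_k)\big(\nabla^0_{(G-1)e_k}+\mathsf a(Ge_k)\big)+c(\Theta_1)+c(\Theta_3).$$
The terms are as follows.

* The difference $\mathsf a$ of the twisting connections is a smooth 1-form that restricts to zero on $x=0$. So it is $O(1)$ on unit vectors and $O(x)$ on horizontal ones.
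* $\Theta_1$ is a 1-form built from $\nabla^0G$, so it is $O(x)$.
* The 3-form $\Theta_3$ is a multiple of the antisymmetrized torsion of $G\nabla^0G^{-1}$, that is, of $g^0(G^{-1}(\nabla^0_{Ge_k}G)e_l,e_m)$. Since $\nabla^0G=O(x)$ is symmetric, $\Theta_3=O(x^3)$.

All coefficients are $\rho^{-1}$ times smooth, so it suffices to check these orders over the interior of $Z$. Each factor $x$ yields a factor $r$. Hence $r(D-D^0)\in r\mathfrak A$. The perturbation is treated in §7.2. ∎

## 5. The local index theorem

A *test section* is a smooth, compactly supported endomorphism $f$ of $E$ that supercommutes with Clifford multiplication. Inside $j_N$, it stands for $f|_{\partial_NM}$ extended to the cone independently of $x$. Put
$$I_N(f)=\lim_{\tau\to0}j_N(\beta f,\tau),\qquad I_M(f)=(4\pi)^{-n/2}\operatorname{str}\big(fc^1\cdots c^ne^{-R^{E/S}}\big),$$
$$m(f)=\int_{M/B}\hat A(M/B)I_M(f)+\sum_N\int_{N/B}\hat A(N/B)I_N(f).$$
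Let $\alpha(x)=-x\beta'(x)$. Dilation gives $j_N(\beta(x)f,\sigma)=j_N(\beta(\sigma x)f,1)$, and hence
$$I_N(f)=j_N(\beta f,1)+\int_0^1j_N(\alpha f,\sigma)\frac{d\sigma}\sigma. \tag{5.1}$$

**Proposition 5.** *The following hold for every $k\ge0$, with fibres of either parity.*

**(J$_k$)** *If the links of $N$ have depth $<k$, then $j_N(\alpha f,\tau)=O(\tau^{1/2})$ in $C^\infty(N)$. So $I_N(f)$ exists and is smooth up to the boundary.*

**(S$_k$)** *Let $A_{\zeta,\tau}$ be tame. Suppose that, near $\operatorname{supp}f_\zeta$ and for small $\tau$, it equals $D_\zeta+Q_\zeta^\tau$ for a smooth family of data of depth $\le k$ on a single space. Then, with all $\zeta$-derivatives,*
$$m_\tau(f):=\operatorname{Str}(fe^{-\tau^2A^2})=m(f)+O(\tau^{1/2}).$$

**(F$_k$)** *Consider a family with compact fibres, or a cone family, of depth $\le k$ near $\operatorname{supp}f$. The base may have corners. Then $\operatorname{Str}(fe^{-\mathbb A_\tau^2})=m(f)+O(\tau^{1/2})$ in $C^\infty(B)$.*

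*Proof.* Statement (J$_0$) is empty. We prove three implications.

**(F$_{k-1}$) implies (J$_k$).** Away from its tip, the cone family has depth $\le k-1$. Apply (F$_{k-1}$), locally on $N$, to the test section $\alpha(x)fc^1\cdots c^h$. In dilation-invariant frames, all connections and link families of the cone family are pulled back from $x=1$. So no integrand of $m$ contains $dx$, and all its fibre integrals vanish.

**(S$_{k-1}$) and (J$_k$) imply (S$_k$).** It suffices to prove, near each $\zeta_0$, an expansion
$$m_\tau(f)=a_1(\zeta)\log\tau+a_0(\zeta)+O(\tau^{1/2}) \tag{5.2}$$
with all derivatives, such that $a_1(\zeta_0)=0$ and $a_0(\zeta_0)=m(f_{\zeta_0})$. Indeed, the coefficients are unique and $\zeta_0$ is arbitrary.

By a partition of unity, we may assume that $f$ is supported near a link of a stratum $Y$, in a chart adapted to $\zeta_0$, or near an interior point. By Lemma 2, we may replace $A$ by its tame extension from that chart.

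Consider the first case. Choose the partition so fine that $\beta(x/r_0)f=f$, with $r_0$ much smaller than the radius on which the extension agrees with $A$. For $\chi=\alpha$ or $\beta$ put
$$H_\chi(r,\sigma)=m_{r\sigma}\big(\chi(x/r)f\big).$$
Since $r\partial_r\beta(x/r)=\alpha(x/r)$,
$$m_\tau(f)=H_\beta(\tau,1)+\int_\tau^{r_0}H_\alpha(r,\tau/r)\frac{dr}r. \tag{5.3}$$
Choose $\phi\in C_c^\infty(\mathbb R^h)$ of integral one. Insert $1=r^{-h}\int\phi((y-a)/r)\,da$ and zoom:
$$r^hH_\chi(r,\sigma)=\int\operatorname{Str}\Big(\phi(y)\chi(x)f(a+ry,rx,z)\,e^{-\sigma^2A_{a,r,\sigma}^2}\Big)\,da. \tag{5.4}$$

By Lemma 2 the integrand is smooth in $(\zeta,a,r)$ down to $r=0$. By Lemmas 3 and 4 it is $O(r^h)$. This holds also for $\zeta\ne\zeta_0$: by Lemma 2 we may compute it in a chart adapted to $\zeta$. The change of chart preserves $x=0$ and its fibration, so after zooming it is smooth at $r=0$. It therefore only changes the smooth family $f_r$ in Lemma 3.

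Thus $H_\chi$ is smooth in $(\zeta,r)$ down to $r=0$. At $\zeta_0$, Lemma 3 gives
$$H_\chi(0,\sigma)=\int_Y\hat A(Y)\,j_Y(\chi f,\sigma). \tag{5.5}$$

For $\chi=\alpha$, the test section in (5.4) is supported in $x>0$. There the zoomed data have depth $\le k-1$; at $r=0$ they are isomorphic to $\mathbb R^h\times C(Z)$. Apply (S$_{k-1}$) with parameters $(\zeta,a,r)$. It shows that $r^hH_\alpha$ converges as $\sigma\to0$, at rate $\sigma^{1/2}$ and with all derivatives. By Taylor's formula the same holds for $H_\alpha$. Call the limit $H_\alpha(r,0)$. One more derivative in $r$ gives
$$H_\alpha(r,\sigma)=H_\alpha(r,0)+H_\alpha(0,\sigma)-H_\alpha(0,0)+O(r\sigma^{1/2}).$$
Inserting this in (5.3) proves (5.2), with $a_1=-H_\alpha(0,0)$.

At $\zeta_0$, (5.5) and (J$_k$) give $H_\alpha(0,0)=0$. Therefore
$$a_0=H_\beta(0,1)+\int_0^1H_\alpha(0,\sigma)\frac{d\sigma}\sigma+\int_0^{r_0}H_\alpha(r,0)\frac{dr}r .$$
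By (5.1) and (5.5), the first two terms add up to $\int_Y\hat A(Y)I_Y(f)$.

For $r>0$, (S$_{k-1}$) gives $H_\alpha(r,0)=m(\alpha(x/r)f)$. So the third term is $\lim_{\tau\to0}m((1-\beta(x/\tau))f)$. The integrands of $m$ are smooth up to the boundary, so this limit is the sum of the remaining terms of $m(f)$.

In the interior case, and so for $k=0$, omit $x$. Formula (5.4) with $r=\tau$ and $\sigma=1$, together with Lemmas 3 and 4, gives $m_\tau(f)=m(f)+O(\tau)$.

**(S$_k$) and (J$_k$) imply (F$_k$).** If $B$ has corners, substitute $b_i=u_i^2$ for each boundary coordinate. By Taylor's formula, $C^\infty$ bounds on the pull-back of a smooth form imply $C^\infty$ bounds on the form. So assume that $B$ is open in Euclidean space.

Fix a multi-index $J$ of length $q$, and let $\mathbb R^q$ be the corresponding coordinate plane. Pull the family back by $\mathbb R^q\ni y\mapsto b+ry$. Give the total space the metric $dy^2+g$ and the module $\Lambda\mathbb C^q\,\hat\otimes\,E$. These are data of depth $\le k$ near the support of $f$, smooth in $(b,r)$. Cutting off their coefficients where $r\langle p\rangle$ is no longer small gives a tame family.

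On $\Lambda\mathbb C^q$ choose $\hat c$, supercommuting with the $c(dy^i)$, such that $\operatorname{str}(\hat c\,c(dy^1)\cdots c(dy^q))=1$. A multiple of the volume element of the second Clifford action will do. Put $\tilde f=\phi(y)f\hat c$. By (S$_k$),
$$m_\tau(\tilde f)=m(\tilde f)+O(\tau^{1/2})$$
with all derivatives in $(b,r)$. We compare the coefficients of $r^q$.

On the left, (4.1) and Lemma 3 give $(4\pi)^{-q/2}$ times the $db^J$-coefficient of $\operatorname{Str}(fe^{-\mathbb A_\tau^2})$.

On the right, the link families are pulled back, so $I_N(\tilde f)$ is $(4\pi)^{-q/2}\phi$ times the pull-back of $I_N(f)$. The same holds for $I_M$. We now use the adiabatic limit of the Levi-Civita connection [BGV, §10.1]. As $r\to0$, the connection of $g_N+r^{-2}db^2$ tends to a block-triangular one, with diagonal blocks $\nabla^{N/B}$ and the flat connection. The other terms are built from the second fundamental form and the horizontal curvature. These are smooth wedge tensors, so the convergence is uniform up to the boundary.

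Hence the $\hat A$-forms tend to $\hat A(N/B)$, and likewise for $M$. The coefficient on the right is thus $(4\pi)^{-q/2}$ times the $db^J$-coefficient of $m(f)$. ∎

Taking $f=1$ in (J$_k$) proves Theorem (b).

## 6. Proof of the index formula

**Stabilization** (as in [MR]). By compactness of $B$, there are finitely many sections of $E^+$, supported in the interior, such that no nonzero element of $\ker A^+$ is orthogonal to all of them. A small perturbation makes them linearly independent in each fibre. Let $\Pi_0$ project onto their span, and add $-A^+\Pi_0$ and its adjoint to $K$.

Then $\ker A^+=\operatorname{ran}\Pi_0$. The index of the Fredholm family $A^+:W\to V$ is unchanged and locally constant, so $\ker A^-$ has locally constant rank too. The projection $\Pi$ onto $\ker A$ is therefore a smooth family of maps $V\to W$.

**Transgression.** On $B\times(0,\infty)$ write $\mathbb A_\tau+d\tau\,\partial_\tau=d+P$, and let $T$ be its heat operator. Then $dT+PT-TP=0$ on $W$. By (3.1) and (3.2), both $T$ and $PT$ are trace class from $V$ to $W$. Cyclicity gives
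$$\operatorname{Str}_W(TP)=\operatorname{Str}_V(PT)=\operatorname{Str}_W(PT).$$
Hence the form
$$\operatorname{Str}T=\operatorname{Str}e^{-\mathbb A_\tau^2}+d\tau\wedge e_\tau,\qquad e_\tau=-\operatorname{Str}\big(\partial_\tau\mathbb A_\tau\,e^{-\mathbb A_\tau^2}\big),$$
is closed. That is,
$$\partial_\tau\operatorname{Str}e^{-\mathbb A_\tau^2}=de_\tau. \tag{6.1}$$

**Large time.** For large $\tau$ we have $Q^\tau=Q$. With $\epsilon=1/\tau$,
$$(\tau A-\lambda)^{-1}=-\lambda^{-1}\Pi+\epsilon(A-\epsilon\lambda)^{-1}(1-\Pi).$$
For $|\operatorname{Im}\lambda|=1$, the point $\epsilon\lambda$ has distance at least $c/|\lambda|$ from the nonzero spectrum. So this expression is smooth in $(b,\epsilon)$ down to $\epsilon=0$, with bounds polynomial in $\lambda$.

The rest of the superconnection, $\mathbb A_{[1]}+d\epsilon\,\partial_\epsilon+\epsilon\mathbb A_{[2]}$, is smooth there too. So is the Neumann series, which restricts at $\epsilon=0$ to $(\Pi\mathbb A_{[1]}\Pi-\lambda)^{-1}\Pi$. Thus $\operatorname{Str}T$ extends smoothly to $\tau=\infty$, where it restricts to $\operatorname{Ch}(\operatorname{Ind}A,\nabla^{\rm Ind})$. In particular $\int_1^\infty e_\tau\,d\tau$ converges.

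**Small time.** Apply (F$_k$) with $f=1$ to the family over $B\times[\frac12,1]_s$ with tensor $s^{-2}g$ and functions $\ell_N/s$. It satisfies (T); this is why we allowed $\omega$. For small $\tau$ its superconnection is $\mathbb A_{s\tau}+ds\,\partial_s$. Its vertical connections and link families are pulled back from the original family, so $m(1)$ contains no $ds$. Hence, in $C^\infty(B)$,
$$\operatorname{Str}e^{-\mathbb A_\tau^2}=m(1)+O(\tau^{1/2}),\qquad \tau e_\tau=O(\tau^{1/2}).$$
So $\eta_Q=\int_0^\infty e_\tau\,d\tau$ converges. Since $I_M(1)=\operatorname{Ch}'(E)$ and $I_N(1)=-\mathcal J_Q$, integrating (6.1) proves Theorem (c).

**Odd fibres.** The suspension is $M\times S^1\times S^1\to B\times S^1$, twisted by a line bundle $L$ of degree one on the torus. The extra generator acts as Clifford multiplication along the new fibre circle. We use product trivializations, in which $K\otimes1$ is smooth.

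The strata are $N\times S^1\times S^1$, and the link families are pulled back and twisted by $L$. So each local term is the corresponding term for $M$ times $\operatorname{Ch}(L)$. Apply (c), integrate over the base circle, and divide by $\int\operatorname{Ch}(L)\ne0$. This proves (d). ∎

## 7. Perturbations

### 7.1 A normal form

On the collar of $N$, let $\mathcal T_N$ be the bundle of vertical wedge covectors that vanish on the fibres of $\pi_N$. It is pulled back by $\pi_N$, but its metric $g$ may vary along those fibres. Let $\bar g$ be the volume average of this metric over the fibres, and let $\kappa$ be the positive symmetric isometry from $\bar g$ to $g$. The normal form is the following condition.

**(C)** Each $Q_N$ anticommutes with $c(\kappa\xi)$ for every pulled-back section $\xi$ of $\mathcal T_N$.

Let $N_0\le N$. By (T), on $\partial_{N_0}M$ the map $\kappa$ is the identity on $\mathcal T_{N_0}$, and on the orthogonal complement it is the corresponding map of the link. Likewise $\kappa$ only gains an identity summand on passing to a cone or a total space. Rescaling and pull-back do not change it. So (C) is inherited by all the data used above.

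**Lemma 6.** *Every compatible $Q$ has a decomposition (1.1) that satisfies (C).*

*Proof.* Use descending induction on $N$. If (C) holds for all $N'>N$, then compatibility says that $Q_N$ satisfies (C) on $\partial_NM$.

Average $Q_N$, with signs, over the finite Clifford group generated by the $c(\kappa\xi_i)$, for a $\bar g$-orthonormal frame $\xi_i$. The result is independent of the frame and satisfies (C). It differs from $Q_N$ by $\rho_NQ'$ with $Q'$ smooth.

Split the leftover term $\ell_N^{-1}\rho_NQ'$ by a partition of unity on $N$. Near a point of $N$, let $N_0$ be the largest stratum below $N$ whose hypersurface contains that point. There $\ell_N^{-1}\rho_N$ is a smooth multiple of $\ell_{N_0}^{-1}$, so the piece can be moved into $Q_{N_0}$. If there is no such $N_0$, the piece is bounded and goes into $K$. ∎

### 7.2 End of the proof of Lemma 4

In the chart, only the terms with $N\ge Y$ survive for small $\tau$. Fix one of them.

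The horizontal distribution projects under $\pi_N$. So for pulled-back $\xi$, the function $g(\theta^i,\xi)$ is constant on the fibres modulo $O(x^2)$. Hence $\kappa\theta^i=\theta^i+O(x^2)$.

Let $\bar\theta^i$ be the symmetric $\bar g$-orthonormalization of the $\theta^i$, and put $e^i=\kappa\bar\theta^i$. By (C), $Q_N$ anticommutes with $c(e^i)$. Let $\hat e^i$ be the covectors with $c(\hat e^i)=c^i$ under the identification by $G$.

Both systems are $g$-orthonormal and equal $\theta^i+O(x^2)$. Both arise from $\theta^i$ by symmetric maps, so $g(e^i,\theta^j)$ and $g(\hat e^i,\theta^j)$ are symmetric modulo $O(x^4)$. The same is then true of $g(e^i,\hat e^j)$. By orthonormality its symmetric part is $\delta_{ij}-\frac12g(e^i-\hat e^i,e^j-\hat e^j)$. Hence
$$g(e^i,\hat e^j)=\delta_{ij}+O(x^4).$$

It follows that $c(e^i)=uc^iu^{-1}$ for a spin rotation $u=\exp O(x^2)$ whose exponent has $c^ic^j$-coefficients $O(x^4)$. After $x\to rx$ we have $u\in1+r\mathfrak A$. The operator $u^{-1}Q_Nu$ anticommutes with all the $c^i$. So $rQ^{r\sigma}$ lies in $\mathfrak A$, and modulo $r\mathfrak A$ it is the perturbation of the cone family at time $\sigma$. ∎

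### 7.3 Why the perturbation must be switched off

Let $M$ be the product of $S^1$ with a principal circle bundle of curvature $\Omega$. Give it flat torus fibres and the trivial spinor bundle. The local term of the index formula is zero.

Choose $q:B\to\mathbb R^2\setminus0$. Let $K$ act by $i(q_1c^1+q_2c^2)$ on the fibrewise constant spinors, and by zero on their complement. Then $K$ is smoothing and $D+K$ is invertible.

Without the factor $\beta(1/\tau)$, the superconnection on the constants is $d+i(v_1c^1+v_2c^2)$, where
$$v=\big(\tau q_1\pm i\Omega/4\tau,\ \tau q_2\big).$$
So $K$ changes $\operatorname{Str}e^{-\mathbb A_\tau^2}$ by a nonzero constant times
$$\tau^2\,dq_1\,dq_2\,e^{-v_1^2-v_2^2}.$$
As $\tau\to0$, the degree-six part of this form tends to $dq_1\,dq_2\,\Omega^2/16$. This is nonzero for suitable data over $T^2\times\mathbb{CP}^2$. By (6.1), the identity in Theorem (c) would then fail.
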